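\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\fW}{{}^fW}
\newcommand{\cell}{\mathbf c}
\newcommand{\Ob}{\overline O}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
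\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title[The $C_1$-cofinite category for affine vertex algebras]
{The $C_1$-cofinite category for universal affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the $C_1$-cofinite grading-restricted generalized modules of the universal affine vertex operator algebra $V^k(\g)$ form an abelian category $\cC$. We first prove that this happens exactly when $\cC$ is the category of finite length modules. We then decide this condition at every level, using coherent sheaves on nilpotent orbits. For $k+h^\vee=p/q>0$ in lowest terms, $\cC$ is abelian if and only if $\g$ is $\mathfrak{sl}_2$, $\mathfrak{sl}_3$ or $G_2$, or else $p=1$, where in the latter case $\mathfrak{sp}_{2n}$ with $n\ge4$ and $q$ odd is excluded. In particular, the $C_1$-cofinite modules of a vertex operator algebra need not form an abelian category, need not be closed under contragredients, and need not be compact.
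\end{abstract}

\maketitle

\section{Introduction}

The universal affine vertex operator algebra $V^k(\g)$ is attached to a simple Lie algebra $\g$ and a level $k\ne-h^\vee$. For $k+h^\vee\notin\Q_{>0}$, its finitely generated grading-restricted modules have finite length, and they form the tensor category studied by Kazhdan and Lusztig \cite{KL}. At positive rational shifted level the irreducible characters are known \cite{KT}, but they are in general infinite sums of characters of Weyl modules. For $\g=\mathfrak{sl}_2$, McRae and Yang \cite{MY} showed that the same modules still have finite length and form a braided tensor category.

This is part of a general problem. Huang \cite{H} constructed a braided monoidal structure on the category of $C_1$-cofinite grading-restricted generalized modules of an arbitrary vertex operator algebra. Whether this category is always abelian, or closed under submodules and contragredients, has remained open; see \cite{H,ALY,MN,APRY}. The answer matters in practice. McRae and Negron \cite{MN} rebuilt the theory of direct limit completions so as to assume neither that the category is abelian nor that its objects are compact. They expected the first property to fail for affine vertex algebras at rational level. Closure under contragredients is a hypothesis of the recent rigidity theorem of McRae \cite{Mc}.

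Positive answers have been obtained by comparison with finite length modules. This was done for the Virasoro algebra in \cite{CJORY}, for the Heisenberg orbifold in \cite{ALY}, and for $W(2,2)$ by Adamovi\'c, Peng, Radobolja and Yang \cite{APRY}. The last paper writes $C_1(M)$ in terms of negative modes and controls the space $(N\cap C_1(M))/C_1(N)$, for a submodule $N\subset M$, by a computation in a commutative ring. Our starting point is their reduction of the abelian property to finite length, which we show to be reversible. No result of \cite{APRY} is needed in the proofs.

We first prove that the $C_1$-cofinite category $\cC$ of $V^k(\g)$ is abelian only if all Weyl modules have finite length. The reason is that the Jantzen filtration of a Weyl module is always finite, and a self-dual Noetherian layer has finite length. Next we decide when Weyl modules have finite length. The work of Arkhipov, Bezrukavnikov and Mirkovi\'c \cite{AB,B,BM} turns this into a problem in commutative algebra on the nilpotent cone. We solve it by computing local cohomology on a slice to the minimal orbit. The obstruction turns out to be a pair of orthogonal long roots, and such a pair exists in every type except $A_1$, $A_2$ and $G_2$.

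The outcome is a complete list of the pairs $(\g,k)$ for which $\cC$ is abelian (Theorem \ref{main}). It answers the general questions above in the negative. For example, if $k\in\Z_{\ge0}$ and $\g\ne\mathfrak{sl}_2,\mathfrak{sl}_3,G_2$, then $V^k(\g)$ has infinite length and has an ideal that is not finitely generated. By contrast, Jiang, Song and Wu \cite{JSW} have just shown that the maximal ideal is always finitely generated. On the positive side, we obtain an abelian braided tensor category for $\mathfrak{sl}_3$ and $G_2$ at every non-critical level. Our counterexamples are not simple algebras, and we do not settle the questions for simple ones.

The underlying combinatorics has precedents in rank two. Lusztig \cite{L2} proved that the $W$-graph of affine type $B_2$ is not locally finite. Using tables of Stroppel \cite{St}, Coulembier, Etingof and Penneys' collaborator Ostrik \cite{CEO} determined the indecomposable quantum tilting modules with nonzero invariants in rank two, and found infinitely many in type $B_2$. The link between tensor ideals of tilting modules and submodules of the vacuum module goes back to Coulembier \cite{Co}. Our argument does not use these results, and it covers all ranks and all singular blocks.

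Section 2 recalls the multiplicities in Weyl modules and proves that their Jantzen filtrations are finite. Section 3 contains the criterion for $\cC$ to be abelian. In Section 4 we study the multiplicities one nilpotent orbit at a time. Section 5 combines these results into the classification.

\section{The algebra $V^k(\g)$}

Let $\g$ be a simple complex Lie algebra with root system $\Phi$, positive roots $\Phi_+$, Weyl group $W_f$, weight lattice $P$ and lacing number $r^\vee$. Long roots have square length $2$. Fix a level $k$ with $\kappa=k+h^\vee\ne0$, and put $\fn=t^{-1}\g[t^{-1}]$.

Let $P_{++}\subset P$ be the set of strictly dominant weights. For $x\in P_{++}$, let $E[x]$ be the irreducible $\g$-module of highest weight $x-\rho$. Its dimension is the value of the $W_f$-anti-invariant polynomial
\[
D(x)=\prod_{\alpha\in\Phi_+}\frac{\langle x,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.
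\]
Let $V[x]=U(\fn)\otimes E[x]$ be the Weyl module of level $k$, and $L[x]$ its irreducible quotient. Thus $V^k(\g)=V[\rho]$.

The lowest conformal weight of $V[x]$ is $(|x|^2-|\rho|^2)/2\kappa$. Hence $L[x']$ can occur in $V[x]$ only if $|x'|^2-|x|^2\in2\kappa\Z_{\ge0}$. Each multiplicity is finite, so all Weyl modules have finite length when $\kappa\notin\Q_{>0}$. In the rest of this section we assume that $\kappa=p/q$ with $p,q$ coprime positive integers.

For $\alpha\in\Phi$, write $2\kappa/(\alpha,\alpha)=p_\alpha/q_\alpha$ in lowest terms. Then $p_\alpha=p$, unless $\alpha$ is short and $r^\vee\nmid q$, in which case $p_\alpha=r^\vee p$. The set
\[
R=\{p_\alpha\alpha:\alpha\in\Phi\}
\]
is a root system, of the type of $\Phi$ if $r^\vee\mid q$ and of the dual type otherwise. The integral Weyl group is $W=W_f\ltimes\Z R$. It is generated by the reflections in the hyperplanes $\langle x,\alpha^\vee\rangle\in p_\alpha\Z$. Its simple reflections correspond to the walls of the alcove
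\[
0<\langle x,\alpha^\vee\rangle<p_\alpha\qquad(\alpha\in\Phi_+).
\]

Let $\fW$ be the set of shortest elements in the cosets $W_fw$. For a set $J$ of simple reflections, put
\[
\fW_J=\{w\in\fW: ws<w\text{ for all }s\in J\}.
\]
For $y,w\in\fW$, define
\[
n_{y,w}=\sum_{z\in W_f}(-1)^{\ell(z)}P_{zy,w}(1),
\]
where the $P_{y,w}$ are the Kazhdan--Lusztig polynomials of $W$. These are the values at $1$ of the antispherical polynomials \cite{So}, and they are non-negative.

\begin{theorem}[\cite{KT}]\label{KT}
Let $x_0\in P$ lie in the closed alcove, and let $J$ be the set of simple reflections fixing $x_0$. Then $w\mapsto wx_0$ is a bijection $\fW_J\to Wx_0\cap P_{++}$. For $y\in\fW$ with $yx_0\in P_{++}$,
\[
\ch V[yx_0]=\sum_{w\in\fW_J}n_{y,w}\ch L[wx_0].
\]
For all other $y\in\fW$, we have $n_{y,w}=0$ whenever $w\in\fW_J$.
\end{theorem}

Indeed, inverting the character formula of \cite{KT} shows that the Verma module with $\rho$-shifted highest weight $yx_0$ contains the irreducible module attached to $wx_0$ with multiplicity $P_{y,w}(1)$, for $w$ longest in $wW_J$. The theorem is the alternating sum of this statement over $W_f$.

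\begin{definition}
A subset $X\subset\fW$ is \emph{thin} if, for every $y\in\fW$, only finitely many $w\in X$ satisfy $n_{y,w}\ne0$.
\end{definition}

Thus all Weyl modules have finite length if and only if $\fW_J$ is thin for every $J$ arising in Theorem \ref{KT}.

Deforming the level in the contravariant form gives the Jantzen filtration
\[
V[x]=F^0\supset F^1\supset F^2\supset\cdots
\]
by submodules. Each layer $F^i/F^{i+1}$ carries a nondegenerate symmetric contravariant form. Grade $V[x]$ with $E[x]$ in degree $0$. Write $\chi_N(\tau)$ for the graded dimension of a submodule $N$, and $\chi(\tau)=\prod_{n\ge1}(1-\tau^n)^{-\dim\g}$ for that of $U(\fn)$. The next lemma is the parabolic sum formula of Jantzen \cite{J} in the affine setting (cf.\ \cite{GK}). We recall how it follows from \cite{KK}.

\begin{lemma}\label{sum}
With $a_\alpha=\langle x,\alpha^\vee\rangle$, we have
\[
\sum_{i\ge1}\frac{\chi_{F^i}(\tau)}{\chi(\tau)}
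=\sum_{\alpha\in\Phi_+}\ \sum_{\substack{m\in\Z\\ m(a_\alpha+mp_\alpha)>0}}
D\bigl(x-(a_\alpha+mp_\alpha)\alpha\bigr)\,\tau^{q_\alpha m(a_\alpha+mp_\alpha)}.
\]
\end{lemma}

\begin{proof}
In each degree, $\sum_{i\ge1}\dim F^i$ is the order of vanishing of the Gram determinant as a function of the level. Let $\sigma$ be the Chevalley anti-involution, and $u_1,\dots,u_l$ a weight basis of the degree $d$ part of $U(\fn)$. For any $\g$-module $X$, the element $\sigma(u_i)u_j$ acts on the top space $X$ of the induced module through an element $T_{ij}\in U(\g)[k]$ independent of $X$.

The determinant of the matrix $T=(T_{ij})$ on a weight space of $\bigoplus_i u_i\otimes X$ is multiplicative in exact sequences of $X$. If $X$ is an irreducible highest weight module, it is the Gram determinant divided by a nonzero factor that comes from the form on $X$.

Let $X$ be the Verma module with $\rho$-shifted highest weight $\mu$. Dividing the Kac--Kazhdan determinant \cite{KK} by the Shapovalov factors of $\g$ shows that $\det T$ is, up to a nonzero constant and a power of $\kappa$, a product of the factors
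\[
\langle\mu,\alpha^\vee\rangle+\frac{2n\kappa}{(\alpha,\alpha)}-r
\qquad(\alpha\in\Phi,\ n,r\ge1).
\]
The exponents are given by the character of the affine Verma module with parameter $\mu-r\alpha$, shifted by degree $rn$. This holds for generic $\mu$, hence for all $\mu$.

Now apply the BGG resolution of $E[x]$ and Weyl's formula. The left side of the lemma becomes $\sum D(x-r\alpha)\tau^{rn}$, summed over all $\alpha\in\Phi$ and $n\ge1$ for which $r=\langle x,\alpha^\vee\rangle+np_\alpha/q_\alpha$ is a positive integer. Put $n=q_\alpha|m|$, with $m>0$ for positive roots and $m<0$ for their negatives.
\end{proof}

\begin{proposition}\label{Jantzen}
The Jantzen filtration of every Weyl module is finite.
\end{proposition}

\begin{proof}
Fix $\alpha\in\Phi_+$, and put $v=mp_\alpha+a_\alpha/2$ and $x_\alpha=x-a_\alpha\alpha/2$. Since $s_\alpha$ fixes $x_\alpha$, the polynomial $f(v)=D(x_\alpha-v\alpha)$ is odd. Write $\tau^{q_\alpha/p_\alpha}=e^{-\epsilon}$. Up to finitely many terms, the inner sum in Lemma \ref{sum} equals
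\[
e^{\epsilon a_\alpha^2/4}\sum_{v\in a_\alpha/2+p_\alpha\Z}f(v)e^{-\epsilon v^2}.
\]
By Poisson summation this tends to $0$ as $\epsilon\to0^+$. Indeed, the zeroth Fourier coefficient vanishes because $f$ is odd, and the sum of the others is exponentially small in $1/\epsilon$. Therefore $\sum_{i\ge1}\chi_{F^i}/\chi$ stays bounded as $\tau\to1^-$.

On the other hand, $V[x]$ is free over the domain $U(\fn)$. A nonzero vector of degree $d$ in $F^i$ thus generates a free $U(\fn)$-submodule, so $\chi_{F^i}/\chi\ge\tau^d$ for $0<\tau<1$. Each nonzero $F^i$ contributes at least $1$ in the limit, and so there are only finitely many.
\end{proof}

\section{$C_1$-cofinite modules}

In this section $\kappa$ is any nonzero number, and a module is a grading-restricted generalized $V^k(\g)$-module. Recall that $C_1(M)$ is spanned by the vectors $v_{-1}m$, with $m\in M$ and $v$ of positive conformal weight.

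\begin{definition}
We write $\cC$ for the category of modules $M$ with $\dim M/C_1(M)<\infty$.
\end{definition}

The following facts are standard (see \cite{CY,MY}).
\begin{enumerate}
\item $C_1(M)=\fn M$, so $M$ lies in $\cC$ if and only if it is finitely generated. In particular, $\cC$ contains all finite length modules and is closed under quotients.
\item Every object of $\cC$ has a finite filtration by quotients of Weyl modules.
\end{enumerate}

For a submodule $N\subset M$ there is an exact sequence
\begin{equation}\label{obstruction}
0\longrightarrow\frac{N\cap C_1(M)}{C_1(N)}\longrightarrow\frac N{C_1(N)}\longrightarrow\frac M{C_1(M)}.
\end{equation}
Its first term is the space studied in \cite[Lemma 3.5 and Proposition 3.6]{APRY}. For a Weyl module, finiteness of all these spaces forces finite length.

\begin{proposition}\label{noeth}
Let $M$ be a Weyl module. If $(N\cap C_1(M))/C_1(N)$ is finite-dimensional for every submodule $N$, then $M$ has finite length.
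\end{proposition}

\begin{proof}
We may assume $\kappa\in\Q_{>0}$. By \eqref{obstruction}, every submodule of $M$ is finitely generated. Hence $M$ and its Jantzen layers satisfy the ascending chain condition.

In each layer, the conformal weight spaces are finite-dimensional and mutually orthogonal for a nondegenerate contravariant form. Thus $N\mapsto N^\perp$ is an order-reversing involution on the submodules of the layer. So the layer also satisfies the descending chain condition, and has finite length. By Proposition \ref{Jantzen} there are only finitely many layers.
\end{proof}

\begin{theorem}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item $\cC$ is an abelian category.
\item $\cC$ is closed under submodules.
\item $\cC$ is closed under contragredients.
\item All Weyl modules have finite length.
\item $\cC$ is the category of finite length modules.
\end{enumerate}
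If they fail, then some object of $\cC$ is not compact in the filtered colimit completion of $\cC$ inside the generalized modules.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $N\subset M$ with $M\in\cC$, and let $i\colon X\to M$ be a kernel of $M\to M/N$ in $\cC$. The image of $i$ lies in $N$. It contains every finitely generated submodule of $N$, because these are objects of $\cC$. So $N$ is a quotient of $X$ and lies in $\cC$.

$(3)\Rightarrow(2)$. The contragredient $N'$ is a quotient of $M'\in\cC$, so $N\cong N''$ lies in $\cC$.

Proposition \ref{noeth} gives $(2)\Rightarrow(4)$, and the two standard facts above give $(4)\Rightarrow(5)$. Clearly (5) implies (1) and (3).

Finally, suppose that $N\subset M\in\cC$ is not finitely generated. Then $M/N$ is the filtered colimit of the modules $M/N_i$, where $N_i$ runs over the finitely generated submodules of $N$. If $M/N$ were compact, some map $M/N_i\to M/N$ would split. Then $N/N_i$ would be a quotient of $M$, and $N$ would be finitely generated.
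\end{proof}

\section{Multiplicities and nilpotent orbits}

Let $G$ be the simply connected complex group with root system $R$. Let $\dg$ be its Lie algebra and $\pi\colon\widetilde\cN\to\cN$ the Springer resolution of its nilpotent cone. The minimal nonzero orbit $O_{\min}$ has dimension $2h^\vee_R-2$, where $h^\vee_R$ is the dual Coxeter number of $R$.

\subsection{Cells and perverse coherent sheaves}

Let $C_w=\sum_yP_{y,w}(1)\,y$ be the Kazhdan--Lusztig basis of $\Z[W]$. Its structure constants are non-negative. We write $w\preceq w'$ if $C_w$ occurs in $AC_{w'}B$ for some products $A,B$ of the elements $C_s$, $s$ simple. The equivalence classes of this preorder are the two-sided cells.

\begin{theorem}[\cite{L1}, {\cite[Theorem 4]{B}}]\label{cells}
There is a bijection $O\mapsto\cell_O$ from nilpotent orbits to two-sided cells with the following properties.
\begin{enumerate}
\item $\cell_O\preceq\cell_{O'}$ if and only if $O\subset\overline{O'}$.
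\item The longest element $w_J$ of a finite parabolic subgroup $W_J$ lies in the cell of an orbit of dimension $2(|R_+|-\ell(w_J))$.
\item Each $\cell_O$ is a finite union of left cells. Each left cell contains an element $d$ such that $C_w$ occurs in $C_wC_d$ for all $w$ in that left cell.
\end{enumerate}
\end{theorem}

Let $O=G\cdot e$ be a nilpotent orbit. Let $Z$ be the centralizer of $e$, with reductive part $Z_0$ and unipotent radical $Z_u$. We identify finite-dimensional $Z$-modules $M$ with equivariant vector bundles on $O$. For a finite-dimensional $G$-module $X$,
\begin{equation}\label{open}
\Hom_G\bigl(X,H^\bullet(O,M)\bigr)=H^\bullet(\operatorname{Lie}Z_u,X^*\otimes M)^{Z_0}.
\end{equation}
This vanishes unless $M$ has a composition factor in a finite set depending only on $X$, namely among the constituents of $X\otimes\Lambda^\bullet\operatorname{Lie}Z_u$.

The perverse coherent sheaf $\IC(O,M)$ of \cite{ArB} is obtained from $M[\frac12\dim O]$ by adding the boundary orbits $O'$ in order of decreasing dimension. At each step one takes the derived direct image and truncates to degrees $<-\frac12\dim O'$.

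\begin{theorem}[\cite{AB,B,BM}]\label{coh}
There are objects $\Delta_y$ and pairwise non-isomorphic objects $\cL_w$ of $D^b\mathrm{Coh}^G(\widetilde\cN)$, indexed by $y,w\in\fW$, with the following properties, up to a common cohomological shift.
\begin{enumerate}
\item $\Delta_1$ is the structure sheaf, and $\dim\Ext^\bullet(\Delta_y,\cL_w)=n_{y,w}$.
\item If $M$ is an irreducible $Z$-module on which the center of $G$ acts trivially, then $\IC(O,M)\cong R\pi_*\cL_w$ for some $w\in\cell_O\cap\fW$.
\item There is an equivariant vector bundle $\cE$ on $\widetilde\cN$ such that $\cA=\operatorname{End}\cE$ is finite over $\C[\cN]$ and of finite homological dimension, and $R\Hom(\cE,-)$ is an equivalence onto the bounded derived category of finitely generated equivariant $\cA$-modules. For $w\in\cell_O\cap\fW$ it sends $\cL_w$ to the minimal extension $\IC(O,M_w)$ of an irreducible $Z$-equivariant module $M_w$ over the fiber $\cA_e$.
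\end{enumerate}
\end{theorem}

Here $\Delta_y$ and $\cL_w$ correspond to the standard and the simple Iwahori--Whittaker perverse sheaves under the equivalence of \cite{AB}. The formula in (1) holds because the simple sheaves satisfy parity vanishing (see \cite[\S4]{BY}). Part (2) follows from \cite[Theorems 1, 2, 4 and Corollary 1]{B}. Part (3) is \cite[\S1.5 and \S6.2]{BM}, together with \cite[Theorem 4]{B} for the supports. The complex underlying $\IC(O,M_w)$ is the minimal extension of the $Z$-module $M_w$.

\subsection{Two orthogonal long roots}\label{two}

In this subsection $R$ is not of type $A_1$, $A_2$ or $G_2$. Equivalently, there is a long root $\beta$ orthogonal to the highest root $\theta$. Fix any such $\beta$. Let $(e',h',f')$ and $(e_\beta,h_\beta,f_\beta)$ be the $\mathfrak{sl}_2$-triples of $\theta$ and $\beta$. They commute, so their sum $(e,h,f)$ is again a triple. Put
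\[
O=G\cdot e,\qquad O'=G\cdot e'=O_{\min},\qquad \dim O-\dim O'=2b,
\]
and let $S=e'+\ker\ad f'$ be the Slodowy slice at $e'$.

We take $Z_0$ to be the centralizer of $(e,h,f)$. Let $K$ be the centralizer of $(e',h',f')$, and $H=K\cap Z_0$ the centralizer of both triples. Let $\fk_i$ be the $i$-eigenspace of $\ad h_\beta$ on $\fk=\operatorname{Lie}K$.

\begin{lemma}\label{slice}
We have $\dim H<\dim Z_0$ and $\dim\fk_1=2b-2$. Moreover,
\[
S\cap O=e'+\Ad(K)e_\beta,\qquad \Ob=O\cup O'\cup\{0\}.
\]
\end{lemma}

\begin{proof}
Let $V_i$ be the $\mathfrak{sl}_2$-module of dimension $i+1$. Since $\theta$ and $\beta$ are long, the two triples decompose $\dg$ as
\[
(V_2\boxtimes V_0)\oplus(V_0\boxtimes V_2)\oplus\bigoplus_{i,j\in\{0,1\}}(V_i\boxtimes V_j)^{\oplus m_{ij}}.
\]
The nonzero eigenspaces of $\ad h'$ generate the simple algebra $\dg$, so they cannot all commute with $e_\beta$. Hence $m_{11}>0$, and
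\[
\dim Z_0=m_{00}+m_{11}>m_{00}=\dim H.
\]
Counting irreducible summands for the triples of $e'$ and of $e$ gives $2b=2+m_{01}=2+\dim\fk_1$. This number is also the dimension of $\Ad(K)e_\beta$.

The eigenvalues of $\ad h$ are at most $2$. Therefore $\Ob=G\cdot\dg_2$, where the $2$-eigenspace $\dg_2$ is a completely reducible module for the parabolic subgroup defined by $h$. By Kempf's theorem \cite{Ke}, $\Ob$ is normal.

The action map $G\times S\to\dg$ is smooth, so $S\cap\Ob$ is normal of dimension $2b$. It is connected, because a $\C^\times$-action contracts it to $e'$. Thus it is irreducible. It contains the closed subvariety $e'+(\Ad(K)e_\beta\cup\{0\})$ of the same dimension, and so equals it. Finally, every nonzero orbit has $e'$ in its closure and hence meets $S$.
\end{proof}

Let $\zeta\in\C^\times$ act on $\dg$ by $\zeta^2$, and define cocharacters of $G\times\C^\times$ by
\[
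\gamma'(\zeta)=(\zeta^{h'},\zeta^{-1}),\qquad\gamma(\zeta)=(\zeta^{h},\zeta^{-1}).
\]
Then $\gamma'$ fixes $e'$, preserves $S$ and commutes with $K$. The maximal ideal of $e'$ in $\C[S]$ has positive $\gamma'$-weights. The cocharacter $\gamma$ fixes $e$ and commutes with $Z_0$. We make an irreducible $Z$-module $M$ into a $G\times\C^\times$-equivariant bundle on $O$ by letting $\gamma$ act trivially on the fiber at $e$.

\begin{lemma}\label{local}
For every irreducible $M$, all $\gamma'$-weights of $H^b(S\cap O,M)$ are at most $-b-1$. For infinitely many $M$, this space contains a nonzero $K$-invariant vector of weight $-b-1$.
\end{lemma}

\begin{proof}
The stabilizer of $e$ in $K$ is $H\ltimes\exp\fu$, where $\fu=\fk_1\oplus\C e_\beta$ is a Heisenberg algebra of dimension $2b-1$. As $\fu$ centralizes $e$ and has positive $\ad h$-eigenvalues, it lies in $\operatorname{Lie}Z_u$ and acts on $M$ by zero. For an irreducible $K$-module $X$, Lemma \ref{slice} and Frobenius reciprocity give
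\begin{equation}\label{frob}
\bigl(X\otimes H^b(S\cap O,M)\bigr)^K\cong\bigl(H^b(\fu,X)\otimes M\bigr)^H.
\end{equation}
Since $\gamma(\zeta)=\zeta^{h_\beta}\gamma'(\zeta)$ with $\zeta^{h_\beta}\in K$, the $\gamma'$-weight on the left is the $h_\beta$-eigenvalue on $H^b(\fu,X)$.

The algebra $\fu$ is the nilradical of a parabolic subalgebra of $\fk$, and $h_\beta$ has trace $2b$ on it. By Kostant's theorem \cite{Ko}, each eigenvalue of $h_\beta$ on $H^b(\fu,X)$ has the form $\langle\nu,\beta^\vee\rangle-b$. Here $\nu$ is a regular integral weight of $\fk$ that has negative inner product with exactly $b$ roots of $\fu$.

The roots of $\fu$ are $\beta$ and $b-1$ pairs with sum $\beta$. If $(\nu,\beta)>0$, at most one root in each pair would be negative on $\nu$, giving at most $b-1$ in total. So $\langle\nu,\beta^\vee\rangle\le-1$, which proves the first claim.

Now let $X$ be trivial, and let $Y$ be the $(-b-1)$-eigenspace of $h_\beta$ on $H^b(\fu,\C)$. Choose a symplectic basis $p_i,q_i$ $(1\le i<b)$ of $\fk_1$. The form $e_\beta^*\wedge p_1^*\wedge\dots\wedge p_{b-1}^*$ is closed. It is not exact, since exact forms lie in $\Lambda^\bullet\fk_1^*$. Thus $Y\ne0$.

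By \eqref{frob}, it remains to find infinitely many irreducible $Z_0$-modules $M$ with $(Y\otimes M)^H\ne0$. The group $H$ is reductive, so these are the constituents of $\operatorname{Ind}_H^{Z_0}Y^*$. This module has finite multiplicities. It is infinite-dimensional, because $Z_0/H$ is affine of positive dimension.
\end{proof}

\begin{proposition}\label{infinite}
There are infinitely many $w\in\cell_O\cap\fW$ with $n_{1,w}\ne0$.
\end{proposition}

\begin{proof}
By Theorem \ref{coh}(1),(2), it is enough to show that $H^\bullet(\cN,\IC(O,M))^G\ne0$ for infinitely many irreducible $M$. The center of $G$ then acts trivially on these $M$ automatically.

Let $j\colon O\to U=O\cup O'$ be the inclusion, and put $\mathcal F=\tau_{<b}Rj_*M$. By Lemma \ref{slice} and the construction of $\IC$,
\[
H^i(\cN,\IC(O,M))=H^{i+\frac12\dim O}(U,\mathcal F)\qquad\text{for }i<0.
\]
We take $i=1-\frac12\dim O'$. It is negative because $\dim O'\ge4$, and the right side is then $H^{b+1}(U,\mathcal F)$.

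By \eqref{open}, we have $H^\bullet(O,M)^G=0$ for all but finitely many $M$. For such $M$, the triangle $\mathcal F\to Rj_*M\to\tau_{\ge b}Rj_*M$ gives
\[
H^{b+1}(U,\mathcal F)^G\cong\Gamma(U,R^bj_*M)^G.
\]
Let $\mathcal R\subset R^bj_*M$ be the subsheaf annihilated by the ideal of $O'$. It is a $G\times\C^\times$-equivariant quasi-coherent sheaf on $O'$. Apply base change along the smooth map $G\times(S\cap\Ob)\to U$. It identifies the fiber $\mathcal R_{e'}$, compatibly with $K$ and $\gamma'$, with the subspace of $H^b(S\cap O,M)$ annihilated by the maximal ideal of $e'$.

Take $M$ and a vector $\xi$ as in the second claim of Lemma \ref{local}. The maximal ideal raises $\gamma'$-weights and $\xi$ has the largest possible weight, so $\xi\in\mathcal R_{e'}$. The Lie algebra of the unipotent radical of the centralizer $G_{e'}$ also raises $\gamma'$-weights, and so annihilates $\xi$. As $\xi$ is $K$-invariant, it is $G_{e'}$-invariant. It therefore defines a nonzero $G$-invariant section of $\mathcal R$.
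\end{proof}

\subsection{Orbits with thin cells}

We return to arbitrary $R$ and $O=G\cdot e$.

\begin{proposition}\label{thin}
The set $\cell_O\cap\fW$ is thin in each of the following cases:
\begin{enumerate}
\item $Z_0$ is finite;
\item $O=\{0\}$ or $O=O_{\min}$;
\item $R$ has type $G_2$ and $\dim O=8$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{coh}(3), each $\Delta_y$ lies in the thick subcategory generated by finitely many objects $\cE\otimes X$, with $X$ a finite-dimensional $G$-module. So it suffices to show, for fixed $X$, that
\begin{equation}\label{vanish}
\Hom_G\bigl(X,H^\bullet(\cN,\IC(O,M))\bigr)=0
\end{equation}
for all but finitely many irreducible $Z$-equivariant $\cA_e$-modules $M$.

A given irreducible $Z$-module $Y$ is a composition factor of only finitely many such $M$. Indeed, $M$ is a quotient of $\cA_e\otimes Y'$ for any irreducible $Z$-submodule $Y'\subset M$. If $Y$ occurs in $M$, then $Y'$ occurs in $\cA_e^*\otimes Y$, which leaves finitely many choices. This proves (1). In case (2), $H^\bullet(\cN,\IC(O,M))$ is a shifted truncation of $H^\bullet(O,M)$, so \eqref{vanish} follows from \eqref{open}.

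In case (3), $Z_0$ is a long root subgroup $SL_2$, so $Z$ is connected and simply connected. The radical of $\cA_e$ annihilates $M$. The group $Z$ fixes the class of each simple $\cA_e$-module, and its projective action on that module lifts to a linear one. Hence
\[
M\cong L\otimes\Sym^n\Pi,
\]
where $L$ runs over a finite set and $\Pi$ is the two-dimensional irreducible $Z$-module. We must prove \eqref{vanish} for fixed $L$ and large $n$.

Here $U=\Ob\setminus\{0\}=O\cup O_{\min}$ and $\dim O_{\min}=6$. Let $\widetilde U$ be the minimal nilpotent orbit of $\mathfrak{so}_7$. It consists of the nonzero bivectors of isotropic planes in $\C^7$. By Levasseur and Smith \cite{LS}, the projection $\mathfrak{so}_7\to\dg$ induces a finite map $\widetilde U\to U$ that is an isomorphism over $O$.

Let $\cS$ be the tautological plane bundle on $\widetilde U$. The $Z_0$-fixed subspace of $\C^7$ is nondegenerate of dimension $3$, so it contains no isotropic plane. Thus $\cS|_O\cong\Pi$. Let $\mathcal M$ be the direct image of $L$ under $O\subset\widetilde U$. It is coherent, since the complement has codimension $2$. By the projection formula, $H^\bullet(\cN,\IC(O,M))$ is a shifted truncation of $H^\bullet(\widetilde U,\mathcal M\otimes\Sym^n\cS)$.

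The variety $\widetilde U$ is quasi-affine, so $X^*\otimes\mathcal M$ has a left resolution by sheaves $X'\otimes\mathcal O_{\widetilde U}$ with $X'$ a finite-dimensional $G$-module. Only finitely many terms affect the cohomology in degrees $\ge0$. Each $X'$ is a direct summand of the restriction of a $\mathrm{Spin}_7$-module. So it is enough to prove, for a fixed finite-dimensional $\mathrm{Spin}_7$-module $X'$, that
\begin{equation}\label{spin}
\bigl(X'\otimes H^\bullet(\widetilde U,\Sym^n\cS)\bigr)^{G}=0\qquad(n\gg0).
\end{equation}

The orbit $\widetilde U$ is the complement of the zero section in the line bundle $\Lambda^2\cS$ over the Grassmannian of isotropic planes. By Bott's theorem, every highest weight $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of $H^\bullet(\widetilde U,\Sym^n\cS)$ has the property that $\lambda+(\frac52,\frac32,\frac12)$ is a signed permutation of
\[
\bigl(m+n+\tfrac52,\ m+\tfrac32,\ \tfrac12\bigr)\qquad\text{for some }m\in\Z.
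\]
Hence $\lambda_3=0$ and $\lambda_1+\frac52\ge\frac{n+1}2$.

On the other hand, $\mathrm{Spin}_7/G$ is the affine quadric in the spin module. So the irreducible $\mathrm{Spin}_7$-modules with $G$-invariants are those of highest weight $(a,a,a)$. If $\lambda$ contributes to \eqref{spin}, it differs from some $(a,a,a)$ by a weight of $X'$. This bounds $\lambda_1-\lambda_3$, and therefore bounds $n$.
\end{proof}

\section{Classification of the abelian cases}

We first carry Proposition \ref{infinite} over to singular blocks.

\begin{lemma}\label{singular}
Let $O$ be an orbit as in Subsection \ref{two}, and let $W_J$ be a finite parabolic subgroup with $\cell_O\preceq w_J$. Then $\fW_J$ is not thin.
\end{lemma}

\begin{proof}
We work in the right module $\mathrm{sgn}\otimes_{\Z[W_f]}\Z[W]$, with basis $1\otimes y$ for $y\in\fW$. In it, $1\otimes C_w=\sum_yn_{y,w}\,(1\otimes y)$ for $w\in\fW$, and $1\otimes C_w=0$ otherwise \cite{So}.

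By Proposition \ref{infinite} and Theorem \ref{cells}(3), a single left cell in $\cell_O$ contains infinitely many $w\in\fW$ with $n_{1,w}\ne0$. Let $d$ be the element attached to this left cell in Theorem \ref{cells}(3). Choose products $A,B$ of elements $C_s$ such that $C_d$ occurs in $AC_{w_J}B$, and let $l$ be the number of factors of $B$.

By positivity, each such $C_w$ occurs in $C_wAC_{w_J}B$. So there is $u=u(w)$ such that $C_u$ occurs in $C_wAC_{w_J}$ and $C_w$ occurs in $C_uB$. The first condition gives $us<u$ for all $s\in J$. The second gives $\ell(u)\ge\ell(w)-l$, and shows that $1\otimes1$ has a positive coefficient in $(1\otimes C_u)B$. Hence $u\in\fW_J$, and $n_{y,u}\ne0$ for some $y$ with $\ell(y)\le l$. There are finitely many such $y$ and infinitely many $u$, so one $y$ occurs infinitely often.
\end{proof}

\begin{theorem}\label{main}
Let $\g$ be a simple Lie algebra and $k\ne-h^\vee$. The category $\cC$ of $C_1$-cofinite grading-restricted generalized $V^k(\g)$-modules is abelian if and only if one of the following holds:
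\begin{enumerate}
\item $k+h^\vee\notin\Q_{>0}$;
\item $\g$ is $\mathfrak{sl}_2$, $\mathfrak{sl}_3$ or $G_2$;
\item $k+h^\vee=1/q$ with $q\in\Z_{>0}$, and $q$ is even if $\g=\mathfrak{sp}_{2n}$ with $n\ge4$.
\end{enumerate}
In all other cases $\cC$ is closed neither under submodules nor under contragredients, and it contains objects of infinite length and non-compact objects.
\end{theorem}

\begin{proof}
By Theorem \ref{criterion}, we have to decide when all Weyl modules have finite length. Case (1) was noted in Section 2, so let $\kappa=p/q>0$.

If $R$ has type $A_1$, $A_2$ or $G_2$, then every nilpotent orbit is covered by Proposition \ref{thin}. Indeed, the regular orbits and the subregular orbit of $G_2$ have finite $Z_0$. So $\fW$ is thin, which gives (2). From now on $R$ is of any other type.

For $x\in P$, put
\[
m(x)=\#\{\alpha\in\Phi_+:\langle x,\alpha^\vee\rangle\notin p_\alpha\Z\}.
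\]
Let $x_0$ be the point of $Wx$ in the closed alcove, with stabilizer $W_J$. This group contains $|\Phi_+|-m(x)$ reflections. By Theorem \ref{cells}(2), $w_J$ lies in the cell of an orbit $O_J$ of dimension $2m(x)$. Also, $w\preceq w_J$ for every $w\in\fW_J$.

If $m(x)<h_R^\vee$, then $O_J$ is $\{0\}$ or $O_{\min}$. In this case $\fW_J$ is thin by Theorem \ref{cells}(1) and Proposition \ref{thin}(2).

If $m(x)\ge h_R^\vee$, then $\overline{O_J}$ contains an orbit that covers $O_{\min}$ in the closure order. By \cite[Chapter 13]{Ca}, these orbits are
\begin{itemize}
\item $(2^2,1^{N-4})$ in $\mathfrak{sl}_N$ and in $\mathfrak{sp}_N$;
\item $(3,1^{N-3})$ and, for $N\ge8$, $(2^4,1^{N-8})$ in $\mathfrak{so}_N$;
\item $\widetilde A_1$ in $F_4$, and $2A_1$ in $E_6$, $E_7$, $E_8$.
\end{itemize}
Each is the orbit of a sum of root vectors for two orthogonal long roots. By Lemma \ref{singular}, $\fW_J$ is not thin. In view of Theorem \ref{KT}, we conclude that
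\begin{equation}\label{test}
\cC\text{ is abelian}\iff m(x)<h_R^\vee\ \text{ for all }x\in P.
\end{equation}

Suppose $p\ge2$. Let $N_i$ be the number of positive coroots of height $i$. This sequence is non-increasing, and $p$ divides every $p_\alpha$. Thus
\[
m(\rho)\ge|\Phi_+|-\sum_{j\ge1}N_{jp}\ge|\Phi_+|-\sum_{j\ge1}N_{2j}=N_1+N_3+N_5+\cdots.
\]
The last sum is at least $|\Phi_+|/2=\frac14h_{\mathrm{Cox}}\operatorname{rank}\g$, where $h_{\mathrm{Cox}}\ge h_R^\vee$ is the Coxeter number. So it is at least $h_R^\vee$ in rank $\ge4$. In types $B_2$, $A_3$, $B_3$, $C_3$ it equals $3$, $4$, $6$, $6$, which is again at least $h_R^\vee$. Hence $\cC$ is not abelian.

Suppose $p=1$. If $r^\vee\mid q$, then $m(x)=0$ for all $x$. Otherwise $r^\vee=2$, $q$ is odd and $R$ has the dual type. Then $m(x)$ counts the short positive roots $\alpha$ for which $\langle x,\alpha^\vee\rangle$ is odd.
\begin{itemize}
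\item For $\g=\mathfrak{so}_{2n+1}$, we have $m(x)\le n<n+1=h_R^\vee$.
\item For $\g=F_4$, let $\Lambda$ be the coroot lattice and $\Lambda_0\supset2\Lambda$ the span of the long coroots. The $12$ positive long coroots fall into the three nonzero classes of $\Lambda_0/2\Lambda\cong(\Z/2\Z)^2$, four in each. So $m(x)\in\{0,8\}$, while $h_R^\vee=9$.
\item For $\g=\mathfrak{sp}_{2n}$, let $x\in P=\Z^n$ have $i$ odd coordinates. Then $m(x)=2i(n-i)$, while $h_R^\vee=2n-1$. The inequality in \eqref{test} holds for all $i$ if $n\le3$, and fails for $i=2$ if $n\ge4$.
\end{itemize}
This gives (3). The last assertion is Theorem \ref{criterion}.
\end{proof}

At admissible levels the failure occurs already in the vacuum module. Recall that $k$ is admissible if $\kappa=p/q>0$ and $\rho$ lies in the open alcove. This includes all $k\in\Z_{\ge0}$.

\begin{corollary}\label{vacuum}
Let $k$ be admissible and $\g\ne\mathfrak{sl}_2,\mathfrak{sl}_3,G_2$. Then $V^k(\g)$ has infinite length as a module over itself, and it has an ideal that is not finitely generated.
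\end{corollary}

\begin{proof}
Apply Theorem \ref{KT} with $x_0=\rho$ and $J=\emptyset$. The multiplicities in $V[\rho]$ are the numbers $n_{1,w}$, and infinitely many are nonzero by Proposition \ref{infinite}. By Proposition \ref{noeth} and \eqref{obstruction}, some submodule of $V[\rho]$ is not finitely generated. Submodules of $V[\rho]$ are ideals.
\end{proof}

\begin{remark}
For $B_2$, the existence of infinitely many $w$ with $n_{1,w}\ne0$ can also be read from \cite{St,CEO}. Proposition \ref{infinite} extends it to every type of rank at least $3$.
\end{remark}

Finally, Huang's construction \cite{H} makes $\cC$ a braided monoidal category for every $k\ne-h^\vee$. Combining it with Theorems \ref{criterion} and \ref{main}, we obtain the following.

\begin{corollary}
In cases (1)--(3) of Theorem \ref{main}, the finite length grading-restricted generalized $V^k(\g)$-modules are exactly the $C_1$-cofinite ones, and they form an abelian braided tensor category. In particular, this holds for $\mathfrak{sl}_3$ and $G_2$ at every non-critical level.
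\end{corollary}

\medskip
\noindent\emph{Correction to the Introduction.} The authors of \cite{CEO} are Coulembier, Etingof and Ostrik; the words ``Penneys' collaborator'' in the sentence citing that paper should be deleted.

\end{document}
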